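# Back Reaction And Local Expansion Rate Without Truncating The Einstein Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the back reaction of super-Hubble fluctuations on the local expansion rate for exact solutions of the Einstein equations. No expansion in amplitudes, gradients or slow-roll parameters is truncated. For single field inflation with a general potential, we prove that the relative change of the expansion rate at a fixed value of the field is bounded by a constant times $(aH)^{-2}$. The constant is fixed by local quantities on one initial surface. It depends neither on the accumulated amplitude of the metric fluctuations nor on the duration of inflation. We find the first surviving term with a bound on the remainder, and show that both signs occur. We obtain corresponding results for dust up to Hubble crossing. With a second clock an unsuppressed effect remains in the average, and we give a non-perturbative formula for it and a criterion for its sign.

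## I. INTRODUCTION

Fluctuations gravitate, and so they can change the rate at which the Universe expands. During inflation, modes accumulate outside the Hubble radius, and it was proposed [1] that their effect grows until it screens the cosmological constant. Unruh [2] objected that such an effect must be exhibited in a local observable. Geshnizjani and Brandenberger [3] chose the expansion $\Theta$ of the matter flow, read at a fixed value of a physical clock. For dust and for a slowly rolling scalar field they found that $\Theta$ keeps its unperturbed value, to second order in the amplitude and with gradients dropped. They left the next infrared terms open, and conjectured that a second clock would register an unsuppressed effect.

The cancellation has also been found by other methods [4]. It holds for any amplitude at lowest order in the gradient expansion [5]. Higher orders of that expansion are known [6], and the first correction acts as spatial curvature [7]. Comeau [8] recently computed the back reaction with four gradients, for dust with a cosmological constant. These calculations do not bound the terms they omit. That matters here, because the proposed effect is secular: a formally small term could be multiplied by a large number of e-folds or a large accumulated amplitude.

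Control of the full equations comes from stability theorems. Ringström treated potentials with a positive nondegenerate minimum, and exponential potentials, under assumptions which are local in space [9] (see also [10]). Alho, Mena and Valiente Kroon [11] treated potentials which tend to a positive value and obey further asymptotic conditions. These theorems rely on the late time form of the potential, and do not cover the chaotic inflation studied in [3].

For a second clock, a decrease of the average expansion rate was found at second order [12,13]. An argument to all orders in the amplitude was given in [14]. It is of lowest order in gradients, and its authors note a residual gauge dependence.

In this paper we work with exact solutions without symmetry. Let $\lambda\ll1$ bound the local deviations from the background (shear, tidal field and so on), in Hubble units, on one surface of constant inflaton field $\varphi$. Set $a=1$ and $H=H_0$ there. For a class of backgrounds which contains slow-roll inflation with any potential, we prove that at every later point

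$$\left|\frac{\Theta}{3H(\varphi)}-1\right|\le C\lambda\left(\frac{H_0}{aH}\right)^2 . \tag{1}$$

A single constant $C$ serves for the whole class, for any number of e-folds and for any size of the Universe. This is our main result. We then show that the rate in (1) is attained, and identify the leading term with a controlled error. Its coefficient agrees with the formal gradient expansion [6]; what is new is the proof that all other terms together are smaller. We treat dust first, since it is simpler, and end with an arbitrary second clock.

The proof uses the Weyl tensor to make the field equations symmetric hyperbolic, an idea due to Friedrich [15] and applied to scalar fields in [11]. That accelerated expansion lets one work with spatially local assumptions is an idea from [9].

## II. LOCAL OBSERVABLES ON CLOCK SURFACES

We set $8\pi G=1$ and use the signature $(-+++)$. The background is a spatially flat Friedmann solution with $H>0$, parametrized by $n=\ln a\in[0,n_*)$, where $n_*\le\infty$. We fix a length $L\ge H_0^{-1}$ and define

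$$\epsilon=-\frac{\dot H}{H^2},\qquad \eta=\frac{\ddot\varphi}{H\dot\varphi},\qquad \delta=\frac1{aHL}. \tag{2}$$

For dust $\epsilon=3/2$. For a canonical scalar field with smooth potential $V$ we assume $\dot\varphi\neq0$. Then $\dot\varphi^2=2\epsilon H^2$, $V=(3-\epsilon)H^2$, $V_{,\varphi}=-(3+\eta)H\dot\varphi$ and $d\epsilon/dn=2\epsilon(\epsilon+\eta)$.

In the inhomogeneous space-time the clock is $\varphi$. For dust it is the proper time $\tau$, set to $\tau_0=2/(3H_0)$ on an initial surface orthogonal to the flow. We label each clock surface by the value of $n$ at which the background clock has the same reading. The matter four-velocity $u$ is normal to these surfaces, and in comoving coordinates

$$ds^2=-\frac{e^{2\nu}}{H^2}dn^2+a^2L^2\gamma_{ij}dx^idx^j , \tag{3}$$

with $\nu=0$ for dust. Space is any closed oriented three-manifold. Norms, contractions and the derivative $\nabla$ refer to $\gamma$.

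Let $\sigma$ be the shear, $E$ and $B$ the electric and magnetic Weyl tensors, and $R$ the scalar curvature of a clock surface. We define

$$\Theta=3H(1+\theta),\quad s=\frac{\sigma}{a^2L^2H},\quad \alpha=\delta\,\nabla\nu,\quad \mathcal E=\delta^2E,\quad \mathcal B=\delta^2B,\quad r=\frac{R}{H^2}. \tag{4}$$

Thus $\theta$ is the relative back reaction on the observable of [3]. The density and pressure, divided by $H^2$, are

$$\begin{aligned}&\text{dust:}&&\hat\rho=3e^{\xi},\qquad \hat P=0,\\ &\text{scalar field:}&&\hat\rho=\epsilon e^{-2\nu}+3-\epsilon,\qquad \hat P=\epsilon e^{-2\nu}-3+\epsilon,\end{aligned} \tag{5}$$

where the first line defines $\xi$. In the two cases we collect the deviations from the background into

$$U=\big(\xi,\sqrt6\,\theta,\sqrt{3/2}\,s,\mathcal E,\mathcal B\big),\qquad U=\big(\nu,\sqrt3\,\theta,s,\alpha,\mathcal E,\mathcal B\big). \tag{6}$$

The Gauss and Codazzi equations give

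$$\begin{gathered}\operatorname{div}s=2\nabla\theta,\qquad r=2\hat\rho-6(1+\theta)^2+|s|^2,\\ \delta^2\,\mathrm{Ric}[\gamma]=\tfrac13r\gamma+\mathcal E-(1+\theta)s+s*s .\end{gathered} \tag{7}$$

A star denotes a contraction with numerical coefficients, built from $\gamma$ and its volume form.

We take smooth initial data which satisfy the constraints, and assume

$$|\nabla^kU|\le\lambda\,\delta(0)^2\quad(0\le k\le k_*),\qquad \text{injectivity radius of }\gamma(0)\ \ge1 . \tag{8}$$

The integer $k_*\ge5$ is fixed below. The metric fluctuation itself does not appear in (8).

Such data exist with any amplitude. Take any metric $h$, let the initial spatial metric be $\ell^2h$, and set $\theta=s=0$. The momentum constraint holds, and for large $\ell$ the second equation of (7) can be solved algebraically for $\nu$ or $\xi$. For the scalar field with $L=H_0^{-1}$, (8) then holds with $\lambda=O(\ell^{-2})$. For dust with $L=c\ell$ and $c$ small, it holds with $\lambda=O(c^2)$. In these two estimates the constants depend on $h$ and on the background.

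## III. DERIVING BOUNDS ON THE EXPANSION RATE FROM THE EXACT EQUATIONS

### A. Evolution equations

The metric obeys

$$\partial_n\gamma=2q,\qquad q=\big[e^\nu(1+\theta)-1\big]\gamma+e^\nu s . \tag{9}$$

We write $T_i'=\partial_nT_i-q_i{}^jT_j$, with one such term for each index. This derivative annihilates $\gamma$ and its volume form, and equals $\partial_n$ on scalars.

Both forms of matter are irrotational perfect fluids. In the variables (4), the exact Raychaudhuri, shear and Bianchi equations for such a fluid [16] read

$$\begin{aligned}
3\theta'&=3\epsilon(1+\theta)+e^\nu\big[\delta\operatorname{div}\alpha-3(1+\theta)^2-\tfrac12(\hat\rho+3\hat P)-|s|^2+|\alpha|^2\big],\\
s'&=\epsilon s+e^\nu\big[\delta(\nabla\alpha)^{\rm stf}-2(1+\theta)s-\mathcal E+s*s+\alpha*\alpha\big],\\
\mathcal E'&=2\epsilon\mathcal E+e^\nu\big[\delta\operatorname{curl}\mathcal B-3(1+\theta)\mathcal E-\tfrac12(\hat\rho+\hat P)s+s*\mathcal E+\alpha*\mathcal B\big],\\
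\mathcal B'&=2\epsilon\mathcal B+e^\nu\big[-\delta\operatorname{curl}\mathcal E-3(1+\theta)\mathcal B+s*\mathcal B+\alpha*\mathcal E\big].
\end{aligned} \tag{10}$$

Here "stf" is the symmetric trace-free part, and $\operatorname{curl}T_{ij}=\varepsilon_{kl(i}\nabla^kT_{j)}{}^l$. Mass conservation for dust gives $\xi'=-3\theta$.

Since $\varphi$ is constant on clock surfaces, the Klein–Gordon equation is $u(\Pi)+\Theta\Pi+V_{,\varphi}=0$, with $\Pi=u(\varphi)=e^{-\nu}\dot\varphi$. This is

$$\nu'=3\big[e^\nu(1+\theta)-1\big]-(3+\eta)(e^{2\nu}-1). \tag{11}$$

We take its gradient and use (7) in the form $3\nabla\theta=\nabla\theta+\operatorname{div}s$:

$$\alpha'=\delta e^\nu(\nabla\theta+\operatorname{div}s)+\big[\epsilon-1+3e^\nu(1+\theta)-2(3+\eta)e^{2\nu}\big]\alpha-q\cdot\alpha . \tag{12}$$

The potential enters only through $\epsilon$ and $\eta$, and $\epsilon$ never appears in a denominator.

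In both cases the system has the form

$$U'=\delta e^\nu\mathcal A^i\nabla_iU+\mathcal L(n)U+F(n,U). \tag{13}$$

The matrix $\mathcal L$ has scalar entries and mixes only tensors of equal type. The function $F$ is smooth, contains no derivatives, and is $O(|U|^2)$. The $\mathcal A^i$ are covariantly constant. They are symmetric because

$$\begin{aligned}\theta\operatorname{div}\alpha+s\cdot\nabla\alpha+\alpha\cdot(\nabla\theta+\operatorname{div}s)&=\operatorname{div}(\theta\alpha+s\cdot\alpha),\\ \mathcal E\cdot\operatorname{curl}\mathcal B-\mathcal B\cdot\operatorname{curl}\mathcal E&=\nabla^k(\varepsilon_{kli}\mathcal E^{ij}\mathcal B_j{}^l).\end{aligned}$$

### B. Estimates

In both applications $\epsilon$ and $\eta$ are bounded, $\delta\le M$ for some $M\ge1$, and $\int\delta^{1/2}dn\le C$. From here on, $C$ and the constants in $O(\cdot)$ are absolute for dust. For the scalar field they depend only on the two numbers $M,\kappa$ of Sec. V. We take $\lambda\le\lambda_0$, where $\lambda_0>0$ is a small constant of the same kind.

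Let $d$ be the distance of $\gamma(0)$. To avoid any dependence on the total volume we use the norms

$$\|T\|^2=\sup_p\int|T|^2e^{-d(p,x)}dV_\gamma,\qquad X=\sum_{k\le k_*}w_k\|\nabla^kU\|,\qquad Y=\frac X{\delta^2}. \tag{14}$$

For dust $w_k=1$. For the scalar field $w_k=\delta^{(k-4)_+/2}$, where $x_+=\max(x,0)$. We assume for the moment that on an interval $[0,n_1]$

$$\tfrac12\gamma(0)\le\gamma\le2\gamma(0),\qquad Y\le M^{-2}, \tag{15}$$

so that $X\le1$.

By (7) and (8), the curvature of $\gamma(0)$ is $O(\lambda)$. The Rauch and Bishop comparison theorems then show that its unit balls are uniformly bi-Lipschitz to Euclidean balls, and that balls of radius $b$ have volume at most $Ce^{b/2}$. Hence

$$\|T\|\le C\sup|T|,\qquad \sup|T|\le C\sum_{j\le2}\|\nabla^jT\| . \tag{16}$$

For the second inequality, apply the embeddings $W^{1,2}\subset L^6$ and $W^{1,6}\subset L^\infty$ on unit balls to $|T|$ and $|\nabla T|$, using $|\nabla|T||\le|\nabla T|$. This needs only the equivalence of metrics in (15).

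Next consider a product $Q$ of two or more factors $|\nabla^{i_a}U|$, with each $i_a\le k_*$ and total order $j=\sum i_a\le k_*+1$. We claim that

$$\|Q\|\le CX^2/w_j . \tag{17}$$

Estimate a factor of highest order $i_1$ in $\|\cdot\|$, and the others by (16). This is allowed because their orders obey $i_a+2\le k_*$. For dust this proves (17). For the scalar field we must also check that

$$(i_1-4)_++\sum_{a>1}(i_a-2)_+\le(j-4)_+ .$$

This is clear if $i_a\le2$ for all $a>1$. Otherwise $i_1\ge3$, so $(i_1-4)_+\le i_1-3$, and the left side is at most $j-5$.

Applying $\nabla^k$ to (13), for $k\le k_*$, gives

$$(\nabla^kU)'=\delta e^\nu\mathcal A^i\nabla_i\nabla^kU+\mathcal L\nabla^kU+F_k,\qquad w_k\|F_k\|\le C\delta^{-1}X^2 . \tag{18}$$

To verify the bound, note that $F_k$ contains four kinds of terms. Each is bounded by products as in (17), with no factor of order above $k$.

1. The term $\nabla^kF$ has total order $k$.
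2. The commutator $(\nabla T)'-\nabla(T')=q*\nabla T+\nabla q*T$ produces terms of total order $k$, since $q$ is a smooth function of $U$ which vanishes at $U=0$.
3. Derivatives falling on $e^\nu$ produce terms of total order $k+1$ with a prefactor $\delta$, and $\delta\,w_k/w_{k+1}\le C\delta^{1/2}$.
4. Commuting spatial derivatives produces $\delta e^\nu\,\nabla^i\mathrm{Riem}*\nabla^jU$ with $i+j=k-1$. In three dimensions (7) shows that $\delta^2\mathrm{Riem}$ is a smooth function of $U$ which vanishes at $U=0$. These terms account for the factor $\delta^{-1}$.

Let $\Lambda\ge0$ be a constant with $W\cdot\mathcal LW\le\Lambda|W|^2$ for all $W$. Contract (18) with $e^{-d(p,x)}\nabla^kU$ and integrate over space. Since $\mathcal A^i$ is symmetric, integration by parts moves the derivative onto $e^{\nu-d}$, whose gradient is at most $Ce^{-d}$. The volume element changes at the rate $\operatorname{tr}q=O(X)=O(\delta)$. The weighted $L^2$ norm $e_p$ of $\nabla^kU$ therefore obeys $e_p'\le(\Lambda+C\delta)e_p+\|F_k\|$. Since $\delta$ is integrable,

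$$\|\nabla^kU(n)\|\le Ce^{\Lambda n}\|\nabla^kU(0)\|+C\int_0^ne^{\Lambda(n-m)}\|F_k(m)\|\,dm . \tag{19}$$

In Secs. IV and V we show, for each model, that (15) implies

$$Y(n)\le C\lambda+C\int_0^n\delta^{1/2}Y\,dm . \tag{20}$$

The rest of the argument is common to both. Gronwall's inequality gives $Y\le C\lambda$. Then (9) and (16) give

$$\sum_{j\le2}|\nabla^jU|\le C\lambda\delta^2,\qquad e^{-C\lambda}\gamma(0)\le\gamma\le e^{C\lambda}\gamma(0). \tag{21}$$

For small $\lambda_0$ these bounds strictly improve (15). By continuity they hold as long as the solution exists in the form (3).

It exists in that form on the whole interval. We use the local existence theorem [17]: smooth data on a closed manifold which satisfy the constraints, with positive density in the case of dust, have a smooth development, locally unique up to isometry. The clock has a timelike gradient initially, so (3) holds for a short time.

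Suppose it holds only for $n<n_1<n_*$. There $\delta$ is bounded away from zero. For $k>k_*$, the term $F_k$ is affine in $\nabla^kU$ with bounded coefficients, and its remaining part is controlled by lower norms. The energy estimate and induction thus bound every $\nabla^kU$. By (9) and (13), $\gamma$ and $U$ extend smoothly to $n_1$. The limit satisfies the constraints, with $\nu$ and $\xi$ finite, so local existence continues the solution. The two pieces join smoothly because (9) and (13) fix all time derivatives. This is a contradiction.

### C. The first surviving term

Let $r_1$ be the part of $r$ linear in $U$. The scalar blocks of $U'=\mathcal LU$ are

$$\begin{aligned}&\text{dust:}&&\theta'=-\tfrac12(\theta+\xi),&&\xi'=-3\theta,&&r_1=6\xi-12\theta,\\ &\text{scalar field:}&&\theta'=(\epsilon-2)\theta+\tfrac13\epsilon\nu,&&\nu'=3\theta-(3+2\eta)\nu,&&r_1=-4\epsilon\nu-12\theta .\end{aligned} \tag{22}$$

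Both imply $\theta'=-(3-\epsilon)\theta-r_1/12$ and $r_1'=-2(1-\epsilon)r_1$. We restore the other terms of (13), and use (21) on those which are at least quadratic in $U$ and $\nabla U$:

$$\begin{aligned}\theta'&=-(3-\epsilon)\theta-\tfrac1{12}r+\tfrac13\delta e^\nu\operatorname{div}\alpha+O(\lambda^2\delta^4),\\ r'&=-2(1-\epsilon)r-4\delta e^\nu\operatorname{div}\alpha+O(\lambda^2\delta^4).\end{aligned} \tag{23}$$

Define

$$\beta(n)=\frac Ha\int_0^n\frac aH\,dm . \tag{24}$$

Then $\beta'=1-(1+\epsilon)\beta$ and $0\le\beta\le1$. The combination $Z=\theta+\beta r/12$ obeys

$$Z'=-(3-\epsilon)Z+\tfrac13(1-\beta)\,\delta e^\nu\operatorname{div}\alpha+O(\lambda^2\delta^4). \tag{25}$$

## IV. EXPANSION RATE FOR PRESSURELESS MATTER

For dust $\delta=\delta(0)e^{n/2}$ grows. We follow the solution while $\delta<1$, that is, until the comoving length $L$ enters the Hubble radius. Then $M=1$ and $\int\delta^{1/2}dn\le4$. We take $k_*=5$.

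By (10) and (22), $\mathcal L$ annihilates $\mathcal B$. On each of the pairs $(\xi,\sqrt6\,\theta)$ and $(\mathcal E,\sqrt{3/2}\,s)$ it acts by the matrix

$$\begin{pmatrix}0&-\sqrt{3/2}\\-\sqrt{3/2}&-1/2\end{pmatrix},$$

which is symmetric with eigenvalues $1$ and $-3/2$. So we may take $\Lambda=1$, and then $e^{\Lambda(n-m)}=\delta(n)^2/\delta(m)^2$. Dividing (19) by $\delta^2$ and summing over $k$ gives $Y\le C\lambda+C\int\delta Y^2dm$. This implies (20), and so (21) holds.

Since $\alpha=0$, equations (23) and (25) can be integrated along each world line. They give $r=R_0/(aH)^2+O(\lambda^2\delta^4)$ and $Z=\theta_0\tau_0/\tau+O(\lambda^2\delta^4)$, where $R_0$ and $\theta_0$ are initial values. Also $\beta=\frac25[1-(\tau_0/\tau)^{5/3}]$. We have shown the following.

**Result 1.** *For dust data obeying (8) with $k_*=5$ and $\lambda\le\lambda_0$, the solution stays smooth while $\delta<1$. At every point $|\tau\Theta/2-1|\le C\lambda\delta^2$, and more precisely*

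$$\Theta=\frac2\tau\left[1+\theta_0\frac{\tau_0}\tau-\frac{1-(\tau_0/\tau)^{5/3}}{30}\,\frac{R_0}{a^2H^2}+O(\lambda^2\delta^4)\right]. \tag{26}$$

The first term is the result of [3]. The error bounds all higher orders in gradients and amplitudes at once, however early the initial surface is placed.

## V. EXPANSION RATE WITH THE INFLATON AS A CLOCK

We now set $L=H_0^{-1}$, so that $\delta=H_0/(aH)$ and (8) is a condition in Hubble units. We assume that there are constants $M\ge1$ and $0<\kappa\le1$ such that, for all $m\le n<n_*$,

$$\epsilon,|\eta|\le M,\qquad f(n)\ge\frac{e^{\kappa(n-m)}}M f(m)\quad\text{for }f=aH\text{ and }f=\epsilon aH . \tag{27}$$

The logarithmic derivatives of these two functions are $1-\epsilon$ and $1+\epsilon+2\eta$. Thus (27) says that, on average, the background accelerates and is an attractor. It gives $\delta(n)\le Me^{-\kappa(n-m)}\delta(m)$, so the assumptions of Sec. III B hold.

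Condition (27) covers every power-law inflation model. It also holds with $\kappa=1/2$ whenever $\epsilon\le1/2$ and $|\eta|\le1/4$, apart from stretches of bounded total length on which $\epsilon$ and $\eta$ are merely bounded. This includes chaotic and plateau inflation of any duration up to the end of inflation, and transient ultra-slow-roll phases.

We first bound the propagator $\mathcal P(n,m)$ of $U'=\mathcal LU$. Replace $\theta$ by $r_1$, and $\mathcal E$ by $S=\mathcal E-s$. This change of variables and its inverse are bounded. With

$$\mu=3+\epsilon+2\eta, \tag{28}$$

equations (10), (12) and (22) give the triangular system

$$\begin{aligned}r_1'&=-2(1-\epsilon)r_1,&\nu'&=-\mu\nu-\tfrac14r_1,&\alpha'&=-(4+2\eta-\epsilon)\alpha,\\ S'&=-2(1-\epsilon)S,&s'&=-(3-\epsilon)s-S,&\mathcal B'&=-(3-2\epsilon)\mathcal B .\end{aligned}$$

So $r_1$ and $S$ are proportional to $\delta^2$. The damping rates of $\nu$, $\alpha$, $s$ and $\mathcal B$ exceed $2(1-\epsilon)$ by $1+3\epsilon+2\eta$, $2+\epsilon+2\eta$, $1+\epsilon$ and $1$ respectively. By (27), each excess $x$ satisfies $\exp(-\int_m^nx)\le Me^{-\kappa(n-m)}$. Integrating the system yields

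$$|\mathcal P(n,m)|\le C\,\delta(n)^2/\delta(m)^2 . \tag{29}$$

Unlike for dust, the energy estimate (19) need not reproduce this rate. We therefore use (29) below the top order, where we can afford to lose a derivative, and (19) only at the top order. The weights $w_k$ make the two estimates compatible.

For $k<k_*$, regard the derivative term in (18) as a source, and integrate along each world line using (29). We use $w_k(n)\le Cw_k(m)$ for $m\le n$, and $\delta\,w_k\le C\delta^{1/2}w_{k+1}$. The volume elements at different times are comparable by (15). The result is

$$\frac{w_k\|\nabla^kU\|}{\delta^2}\le C\lambda+C\int_0^n\big(\delta^{1/2}Y+\delta Y^2\big)dm . \tag{30}$$

For the top order, note that $\Lambda$ can be chosen to depend only on $M$. We fix $k_*$ as the least integer with $k_*\ge8+2\Lambda/\kappa$. Then $w_{k_*}/\delta^2=\delta^{(k_*-8)/2}$, and (27) gives

$$e^{\Lambda(n-m)}\,\delta(n)^{(k_*-8)/2}\le C\,\delta(m)^{(k_*-8)/2}.$$

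Multiplying (19) by $w_{k_*}/\delta^2$ shows that (30) also holds for $k=k_*$. Summing over $k$ proves (20), and hence (21).

It remains to extract the leading term. By (21), $\delta\operatorname{div}\alpha=\delta^2\nabla^2\nu=O(\lambda\delta^4)$. The propagator of (25) is

$$\frac{(a^3H)(m)}{(a^3H)(n)}=\frac{\delta(n)^2}{\delta(m)^2}\,\frac{(a/H)(m)}{(a/H)(n)}\le\frac{\delta(n)^2}{\delta(m)^2}\,e^{-(n-m)} . \tag{31}$$

Therefore

$$|Z|\le C\lambda\delta^2\Big[e^{-n}+\int_0^ne^{-(n-m)}e^{-2\kappa m}dm\Big]\le C\lambda\delta^2e^{-\kappa n}.$$

A sharper statement holds for the volume average $\langle\cdot\rangle_n$ over a clock surface. The gradient terms in (23) become quadratic, because $\langle\delta e^\nu\operatorname{div}\alpha\rangle=-\langle e^\nu|\alpha|^2\rangle$. So do the extra terms in the commutation rule [18],

$$\langle f\rangle'=\langle f'\rangle+\langle f\operatorname{tr}q\rangle-\langle f\rangle\langle\operatorname{tr}q\rangle .$$

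Hence $\langle\theta\rangle$ and $\langle r\rangle$ obey (23) without the gradient terms. The second equation gives $\langle r\rangle_n=\delta^2[\langle r\rangle_0+O(\lambda^2)]$. We insert this into the first and integrate with (31) and (24). This completes the proof of our main result.

**Result 2.** *Let the background obey (27). There are $k_*$, $\lambda_0$ and $C$, depending only on $M$ and $\kappa$, with the following property. For data obeying (8) with $L=H_0^{-1}$ and $\lambda\le\lambda_0$, the solution exists and $\varphi$ remains a good clock for all $n<n_*$. The bounds (1) and (21) hold everywhere, and*

$$\Theta=3H(\varphi)-\frac{\beta R}{4H}+O\big(H\lambda\delta^2e^{-\kappa n}\big), \tag{32}$$

$$\frac{\langle\Theta\rangle_n}{3H}=1+\frac{H_0}{a^3H}\langle\theta\rangle_0-\frac{\beta}{12a^2H^2}\Big[\langle R\rangle_0+O(\lambda^2H_0^2)\Big]. \tag{33}$$

Since $3H=\sqrt{3V/(1-\epsilon/3)}$, the formula $\Theta=\sqrt{3V}$ of [3] is the slow-roll limit of the first term in (32). The back reaction does not build up when integrated over time either. By (21), the number of e-folds experienced by any comoving observer is

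$$\mathcal N=\int_0^n e^\nu(1+\theta)\,dm=n+O(\lambda), \tag{34}$$

however large $n$ is.

Equation (33) also fixes the sign. For the data at the end of Sec. II we have $\langle\theta\rangle_0=0$ and $\langle R\rangle_0\propto\ell^{-2}$, while $\lambda^2$ falls as $\ell^{-4}$. If $\int R[h]\,dV_h\neq0$ and $\ell$ is large, then $\langle\Theta\rangle_n-3H$ has the sign opposite to this integral for all $n>0$. On a torus both signs occur:

- For a scalar fluctuation $h_{ij}=e^{2\zeta}\delta_{ij}$, we have $\int R\,dV=2\int e^\zeta|\partial\zeta|^2d^3x$. Every nonconstant $\zeta$, of any amplitude, lowers the mean expansion rate.
- For the tensor fluctuation $h=e^{2b(z)}dx^2+e^{-2b(z)}dy^2+dz^2$, we have $R=-2(\partial_zb)^2$. Every nonconstant $b$ raises it.

Since $\beta\ge(1-e^{-n})/(1+M)$, these examples show that the power of $aH$ in (1) cannot be improved.

## VI. EXPANSION RATE IN TERMS OF A SECOND CLOCK

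Consider a space-time as in Result 2. Let $\chi$ be any clock of negligible energy which is monotonic along the flow lines. A surface of constant $\chi$ which meets every flow line is a graph $n=T(x)$. We assume that $T$ is continuous, but not that its variation is small.

As in [13], we average the expansion $\Theta$ of the dominant matter over this surface. We weight each fluid element by its rest frame volume. For a smooth spacelike graph this differs from the induced volume by the factor $(1-e^{2\nu}\delta^2|\nabla T|^2)^{1/2}$, which tends to one in the infrared.

A comparison with the background needs a calibration of the clock. We use the inflaton surface $n=\bar n$ which has the same total volume. This prescription involves no split of the metric into background and fluctuation. Since $\Theta>0$, the value $\bar n$ is unique and lies between $\min T$ and $\max T$.

Put $y=e^{3(T-\bar n)}$ and $\delta_-=\delta(\min T)$. By (9), (21) and (27), the ratio of the volume elements on the two surfaces is $y\,[1+O(\lambda\delta_-^2)]$. Hence

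$$\langle y\rangle_{\bar n}=1+O(\lambda\delta_-^2),\qquad \frac{\langle\Theta\rangle_\chi}{3H(\bar n)}=\langle g(y)\rangle_{\bar n}\big[1+O(\lambda\delta_-^2)\big], \tag{35}$$

where $g(y)=y\,H(\bar n+\frac13\ln y)/H(\bar n)$. Using $d\epsilon/dn=2\epsilon(\epsilon+\eta)$, we find

$$\frac{dg}{dy}=\frac{H}{H(\bar n)}\Big(1-\frac\epsilon3\Big),\qquad \frac{d^2g}{dy^2}=-\frac{\epsilon\mu}{9y}\,\frac H{H(\bar n)},$$

with the background quantities evaluated at $\bar n+\frac13\ln y$. Now apply Taylor's formula at $y=1$, with the remainder in integral form. By (35) the linear term averages to $O(\lambda\delta_-^2)$, and we obtain the following.

**Result 3.** *Under the assumptions of Result 2, for every such clock surface,*

$$\langle\Theta\rangle_\chi=3H(\bar n)\Big[1-J+O\big(\lambda\delta_-^2(1+|J|)\big)\Big], \tag{36}$$

$$J=\frac13\left\langle\int_{\bar n}^{T}\big(e^{3(T-\bar n)}-e^{3(m-\bar n)}\big)\,\epsilon(m)\mu(m)\,\frac{H(m)}{H(\bar n)}\,dm\right\rangle_{\bar n}. \tag{37}$$

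*If $T$ is not constant, then $J>0$ when $\mu=3+\epsilon+2\eta$ is positive over the range of $T$, and $J<0$ when $\mu$ is negative over that range.*

For small clock offsets $J\simeq\frac12\epsilon\mu\langle(T-\bar n)^2\rangle_{\bar n}$. In slow roll $\mu\simeq3$, so the leading infrared effect lowers the mean expansion rate for offsets of any size. This is the sign found, with other prescriptions, in [12–14]. In an ultra-slow-roll phase $\mu\simeq-3$, and at equal volume the sign is reversed.

As an example, take $\chi=\mathcal N-\psi(x)$. Then $e^{-\chi}$ is the temperature of a comoving test gas with initial entropy fluctuation $\psi$. By (34), $T=\chi+\psi+O(\lambda)$. For constant $\epsilon$, (35) gives

$$\frac{\langle\Theta\rangle_\chi}{3H(\bar n)}=\frac{\langle e^{(3-\epsilon)\psi}\rangle_0}{\langle e^{3\psi}\rangle_0^{\,1-\epsilon/3}}\,\big[1+O(\lambda)\big]. \tag{38}$$

For nonconstant $\psi$ the ratio of averages is less than one and independent of time. The effect is unsuppressed, as conjectured in [3], but it does not grow.

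## VII. CONCLUSIONS

We have shown that the cancellation found in [3] extends to exact solutions of the Einstein equations, up to a term of order $(aH)^{-2}$. For inflation the bound is sharp. It is uniform in the potential within the class (27), in the duration of inflation and in the accumulated amplitude of the metric fluctuations. Within this setting, no higher order in amplitudes or gradients can produce a secular effect. For dust the same holds until Hubble crossing.

A second clock does register an unsuppressed change in the mean expansion rate. Equation (36) shows that this change comes from sampling the background expansion history at different values of $\varphi$, and it is present even when $\lambda=0$. It cannot screen a cosmological constant. If $V\ge V_{\min}>0$, then (1) gives $\Theta\ge\sqrt{3V_{\min}}\,(1-C\lambda\delta^2)$ at every point, whichever clock is used to label that point.

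Our analysis is classical. It concerns fluctuations which satisfy (8) on one clock surface, and does not include the continued production of new modes from the quantum vacuum. It does not cover gravitating entropy modes, or reheating, where $\dot\varphi$ vanishes and the inflaton ceases to be a clock. We have proved that the constants $\lambda_0$ and $C$ exist, but have not computed them.
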